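\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Pancakes versus droplets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Durastanti and Giacomelli determined the large-mass shape of the one-dimensional minimizers of a thin-film energy with a mildly singular potential: it is a parabolic droplet, a flat pancake, or a profile between the two. We give a short, self-contained proof under fewer assumptions. It rests on two mass-preserving deformations of a minimizer: flattening its top, and stretching it horizontally. One assertion of the original statement, the $C^2$ convergence of the rescaled pancake, needs an additional hypothesis. We prove it for potentials which are convex just below the pancake's thickness, as all the model potentials are, and we show by an example that it is false in general.
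\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{The problem}
In lubrication theory, a liquid layer of height $u$ on a flat solid has free energy
\[
E[u]=\int_{\R}\left(\tfrac12 (u')^2+Q(u)\right)dx ,
\]
where $Q$ accounts for surface tensions, gravity and intermolecular forces. By a \emph{minimizer} we mean a global minimizer of $E$ in
\[
\D_M=\left\{u\in H^1(\R):\ u\ge 0,\ \int u=M\right\},\qquad M>0 .
\]
The question is what minimizers look like when the mass $M$ is large.

\subsection{The potential $Q$}
Our standing assumption is
\begin{equation}\label{H}
\left\{\begin{array}{l}
Q\in C^1((0,+\infty)),\quad Q(0)=0,\quad \inf Q>-\infty,\\[1ex]
Q(s)\sim As^{1-m}\ \text{ as } s\to0^+,\quad A>0,\quad 1<m<3 .
\end{array}\right.
\end{equation}
A flat piece of film of height $s$, which we call a \emph{plateau}, has energy per unit mass
\[
R(s):=\frac{Q(s)}{s},\qquad R(0^+)=+\infty .
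\]
Let $e_*$ be the smallest global minimum point of $R$ in $(0,+\infty)$, with $e_*=+\infty$ if there is none.

\subsection{The framework}
Droplets and pancakes were predicted by formal arguments in \cite{dG} and \cite{BMQG}. For potentials as in \eqref{H}, the predictions were proved by Durastanti and Giacomelli \cite{DG}. Their main result is \cite[Theorem 5.8]{DG}, and a borderline case is treated in \cite[Theorem 5.12]{DG}; numbers refer to the arXiv version. We know of no other proof. In addition to \eqref{H}, they assume that
\begin{equation}\label{extra}
\left\{\begin{array}{l}
|sQ'(s)|\le CQ(s)\ \text{ for small } s,\\
R'(s)\neq0\ \text{ for small and for large } s,\\
R'<0\ \text{ in a left neighbourhood of } e_* .
\end{array}\right.
\end{equation}

For non-negative potentials, the same minimization problem occurs in phase-field models. Wirth \cite{W} recovers the potential from the minimal energy. He works with $R$ as a cost per unit mass, and the first integral \eqref{FI} below is derived formally in his introduction. Monteil and Pegon \cite{MP} prove concavity of the minimal energy, and an existence criterion, for much more general Lagrangians.

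\subsection{Macroscopic behavior}
Up to a translation, every minimizer $u_M$ is even, with maximum $h_M=u_M(0)$ and support $[-r_M,r_M]$ (Theorem \ref{thm:shape}). Our aim is Theorem \ref{thm:main}, which gives the following alternatives as $M\to+\infty$. None of them requires \eqref{extra}.

\smallskip
\noindent$\bullet$ {\bf Droplet.} If $e_*=+\infty$, and if $Q(s)\to-S\in(0,+\infty)$ and $sQ'(s)\to0$ as $s\to+\infty$, then
\begin{equation}\label{drop}
h_M^4\sim\frac{9|S|}{32}M^2,\qquad r_M^4\sim\frac{9}{8|S|}M^2,\qquad \frac{u_M(r_My)}{h_M}\to1-y^2 .
\end{equation}

\noindent$\bullet$ {\bf Pancake.} If $e_*<+\infty$, then
\begin{equation}\label{pan}
h_M\to e_*,\qquad r_M\sim\frac{M}{2e_*},\qquad u_M(r_My)\to e_* .
\end{equation}

\noindent$\bullet$ {\bf Transition profile.} If $e_*=+\infty$ and
\begin{equation}\label{tail}
s^{p-1}Q(s)\to K>0,\qquad s^pQ'(s)\to(1-p)K\qquad\text{as } s\to+\infty
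\end{equation}
for some $p>1$, then
\begin{equation}\label{trans}
h_M^{p+3}\sim\frac{pK}{2c_p^2f_p(0)^2}M^2,\qquad
r_M^{p+3}\sim\frac{f_p(0)^2}{2^{p+2}pKc_p^{p+1}}M^{p+1},\qquad
\frac{u_M(r_My)}{h_M}\to W_p(y).
\end{equation}
Here, for any $p\ge1$,
\[
f_p(w):=\int_w^1\frac{\sqrt p\,d\sigma}{\sqrt{\sigma^{1-p}-\sigma}},\qquad
W_p(y):=f_p^{-1}\big(f_p(0)|y|\big),\qquad c_p:=\int_0^1W_p .
\]

\subsection{A correction in the pancake case}
In \cite{DG}, all three profiles are stated to converge in $C^2_{loc}((-1,1))$. We prove this for the droplet and for the transition profile. For the pancake it is false as stated: the Appendix gives a $C^2$ potential satisfying \eqref{H} and \eqref{extra} for which the second derivative of $y\mapsto u_M(r_My)$ is not even locally bounded as $M\to+\infty$. The last step of the proof of \cite[Lemma 5.4]{DG} deduces $C^2$ convergence from uniform convergence through the equation, but the rescaled equation carries the diverging factor $r_M^2$.

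Under the assumptions of \cite{DG}, we prove that the rescaled pancake converges in $C^1_{loc}$, and that the unscaled derivatives $u_M'$ and $u_M''$ tend to zero in the bulk. We obtain $C^2_{loc}$ convergence when $Q$ is convex in a left neighbourhood of $e_*$. This covers all the model cases of \cite{DG} (Section \ref{s:model}).

\subsection{Comparison with the original proof}
In \cite{DG}, the symmetry of minimizers comes from the equality case of the P\'olya--Szeg\H{o} inequality, and the Lagrange multiplier from three integral identities. The limit of $h_M$ is found by comparison with solutions of the Euler--Lagrange equation. This requires continuous dependence of their mass on their height, uniform estimates at the contact line, and the asymptotics of their energy. The three regimes then have separate compactness arguments.

These steps are avoided here as follows.
\begin{itemize}
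\item Replacing the top of a minimizer by a plateau shows that $R$ attains its minimum over $(0,h_M]$ only at $h_M$. A horizontal stretching gives the first integral, with its constants. Together they determine the shape.
\item One explicit competitor, a plateau with two fixed edges, gives all the energy bounds. The pancake follows from it in a few lines.
\item The droplet is the case $p=1$ of the transition profile, and both follow from one application of dominated convergence.
\end{itemize}
We keep from \cite{DG} the lower bound $E[u_M]\ge R(h_M)M$ and the idea of passing to the limit in the quadrature formula \eqref{quad}. The stretching is a classical inner variation (see \cite{BGH}), and bounding the size of a transition layer by the excess energy is standard in the theory of phase transitions (see \cite{Mo}). We do not address the results of \cite{DG} on uniqueness or on higher dimensions.

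\subsection{Notations}
Integrals without a domain are over $\R$, and $|\cdot|$ also denotes Lebesgue measure. Functions in $H^1(\R)$ are taken to be continuous; they vanish at infinity. The positive constants $c$ and $C$ do not depend on $M$. In proofs we drop the index $M$ from $u_M$, $h_M$ and $r_M$.

\section{Existence of a minimizer}

By \eqref{H}, $Q(s)\ge1-Cs$ for all $s>0$. Hence
\begin{equation}\label{coer}
\tfrac12\int(u')^2+|\{u>0\}|\le E[u]+CM\qquad\text{for all } u\in\D_M .
\end{equation}
The next lemma provides the matching bound from above.

\begin{lemma}[the competitor]\label{lem:comp}
Assume \eqref{H}. For every $t>0$ there is a constant $C_t$ such that
\[
\inf_{\D_M}E\le R(t)M+C_t\qquad\text{for all } M\ge2t .
\]
\end{lemma}

\begin{proof}
Let $\alpha=2/(m+1)$, so that $\alpha>1/2$ and $\alpha(m-1)<1$. Then the edge $x\mapsto tx^\alpha$, $0<x<1$, has finite energy $\eta$, and it has mass $\mu<t$. Join the edge to its mirror image by a plateau of height $t$ and mass $M-2\mu$, and extend by zero. The resulting function belongs to $\D_M$ and has energy $2\eta+R(t)(M-2\mu)$.
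\end{proof}

The following fact is recorded only to show that the later statements are not empty.

\begin{proposition}\label{prop:exist}
Assume \eqref{H}. Then $E$ has a minimizer in $\D_M$ for every $M>0$.
\end{proposition}

\begin{proof}
The infimum is finite by \eqref{coer} and Lemma \ref{lem:comp} with $t=M/2$. Symmetric decreasing rearrangement preserves $\int u$ and $\int Q(u)$ and does not increase $\int(u')^2$ \cite[\S3.3 and Lemma 7.17]{LL}, so we may take a symmetric decreasing minimizing sequence. By \eqref{coer}, it is supported in a fixed interval and bounded in $H^1$. A subsequence converges uniformly, and weakly in $H^1$, to some $u\in\D_M$. Since $Q$ is lower semicontinuous and bounded below on $[0,+\infty)$, Fatou's lemma shows that $u$ is a minimizer.
\end{proof}

\section{The Euler--Lagrange equation and the shape of minimizers}

\begin{theorem}\label{thm:shape}
Assume \eqref{H}. Let $u$ be a minimizer of $E$ in $\D_M$, and let $h=\max u$.
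\begin{itemize}
\item[$(i)$] $R(s)>R(h)$ for all $s\in(0,h)$. In particular, $h\le e_*$.
\item[$(ii)$] In $\Omega:=\{u>0\}$, the function $u$ is of class $C^2$ and satisfies
\begin{align}
u''&=Q'(u)-R(h),\label{EL}\\
\tfrac12(u')^2&=u\,\big(R(u)-R(h)\big).\label{FI}
\end{align}
\item[$(iii)$] After a translation, $u$ is even, and there are $0\le\ell<r<+\infty$ such that $\Omega=(-r,r)$, $u=h$ in $[-\ell,\ell]$, $u'<0$ in $(\ell,r)$, and
\begin{equation}\label{quad}
x-\ell=\int_{u(x)}^h\frac{ds}{\sqrt{2s\,(R(s)-R(h))}}\qquad\text{for } x\in[\ell,r].
\end{equation}
If $R'(h)\neq0$, then $\ell=0$.
\end{itemize}
\end{theorem}

\begin{proof}
{\sl Proof of $(i)$: flattening.} Let $t$ be the smallest minimum point of $R$ in $(0,h]$. Let $a\le b$ be the first and the last point at which $u=t$, so that $u<t$ outside $[a,b]$. Replace $u|_{[a,b]}$ by a plateau of height $t$ and the same mass, and shift $u|_{[b,+\infty)}$ so that the pieces meet. This gives $\tilde u\in\D_M$, whence
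\[
0\ge E[u]-E[\tilde u]=\int_a^b\tfrac12(u')^2+\int_a^b\big(Q(u)-R(t)u\big).
\]
By the choice of $t$, both integrands are non-negative. Therefore $u\equiv t$ in $[a,b]$, and so $t=h$. This proves $(i)$, and also that $\{u=h\}=[a,b]$.

\smallskip
{\sl Proof of $(ii)$: stretching.} Let $\varphi\in C_c^\infty(\Omega)$ and let $|\tau|$ be small. The usual variations $u+\tau\varphi$, with $\int\varphi=0$, show that $Q'(u)-u''$ equals a constant $\kappa$ in $\Omega$, in the sense of distributions. Hence $u\in C^2(\Omega)$.

Now suppose instead that $\int u\varphi=0$, and define $u_\tau$ by
\[
u_\tau\Big(x+\tau\int_{-\infty}^x\varphi\Big)=u(x).
\]
Changing variables, we find
\[
\int u_\tau=\int(1+\tau\varphi)u=M,\qquad
E[u_\tau]=\int\left(\frac{(u')^2}{2(1+\tau\varphi)}+(1+\tau\varphi)Q(u)\right).
\]
Differentiating at $\tau=0$ gives $\int\big(Q(u)-\frac12(u')^2\big)\varphi=0$ whenever $\int u\varphi=0$. Thus there is a constant $\lambda$ such that
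\[
Q(u)-\tfrac12(u')^2=\lambda u\qquad\text{in }\Omega .
\]
Evaluating this at a maximum point gives $\lambda=R(h)$. Differentiating it at a point where $u'\ne0$ gives $\kappa=\lambda$.

\smallskip
{\sl Proof of $(iii)$.} By $(i)$ and \eqref{FI}, $u'\neq0$ wherever $0<u<h$. Hence $u'<0$ from $b$ up to the first zero of $u$ to the right of $b$, which exists since $|\Omega|<+\infty$ by \eqref{coer}. Beyond that zero $u$ vanishes, for otherwise it would have a local maximum with value in $(0,h)$. Separating variables in \eqref{FI}, we see that the integral in \eqref{quad} equals $x-b$ on this descending part. In the same way, it equals $a-x$ on the ascending part. So $u$ is symmetric about $(a+b)/2$, and \eqref{quad} holds after a translation. Finally, if $\ell>0$, then $0=u''(0)=Q'(h)-R(h)=hR'(h)$.
\end{proof}

\begin{remark}
By \eqref{quad} and \eqref{H}, $r-x\sim\frac{2}{(m+1)\sqrt{2A}}\,u(x)^{\frac{m+1}{2}}$ as $x\to r^-$. This recovers the microscopic contact angle $\pi/2$ of \cite[Theorem 4.7]{DG}.
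\end{remark}

\section{Pancakes versus droplets}

In this section $u_M$ is an arbitrary minimizer of $E$ in $\D_M$, translated as in Theorem \ref{thm:shape}, with $h_M=u_M(0)$ and support $[-r_M,r_M]$. Limits are taken as $M\to+\infty$.

\subsection{The droplet and transition cases}

\begin{lemma}[droplets and transition profiles]\label{lem:drop}
Assume \eqref{H}, $e_*=+\infty$, and \eqref{tail} for some $p\ge1$. Then
\begin{equation}\label{two}
\frac{h_M^{p+1}}{r_M^2}\to\frac{2pK}{f_p(0)^2},\qquad h_Mr_M\sim\frac{M}{2c_p},
\end{equation}
and $w_M(y):=u_M(r_My)/h_M$ converges to $W_p$, uniformly in $[-1,1]$ and in $C^2_{loc}((-1,1))$.
\end{lemma}

\begin{proof}
{\it Step 1: the height diverges.} We have $R(0^+)=+\infty$ and $R(+\infty)=0$, and $R$ has no minimum. Hence $R>0$. By Theorem \ref{thm:shape}$(i)$ and Lemma \ref{lem:comp},
\[
R(h)M\le\int Q(u)\le E[u]\le R(t)M+C_t\qquad\text{for } M\ge2t .
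\]
Dividing by $M$, and letting first $M$ and then $t$ tend to $+\infty$, we get $R(h)\to0$. Therefore $h\to+\infty$.

\smallskip
{\it Step 2: a lower bound for the rescaled potential.} Let $q_M(\sigma):=Q(h\sigma)/Q(h)$. By \eqref{tail}, $q_M(\sigma)\to\sigma^{1-p}$ in $C^1_{loc}((0,1])$, and $sQ'(s)/Q(s)\to1-p\le0$ as $s\to+\infty$. The latter limit has two consequences. First, $R'(h)<0$ for large $M$, so that $\ell=0$ in \eqref{quad}. Second, $Q(s)/\sqrt s$ is decreasing for large $s$. This function is positive, blows up at $0$, and tends to $0$ at $+\infty$. So, for large $M$, its minimum over $(0,h]$ is attained at $h$; that is,
\begin{equation}\label{dom}
q_M(\sigma)\ge\sqrt\sigma\qquad\text{for all }\sigma\in(0,1].
\end{equation}

\smallskip
{\it Step 3: passage to the limit.} With $s=h\sigma$ and $x=r|y|$, formula \eqref{quad} becomes
\[
F_M(w_M(y))=\frac{r\sqrt{2Q(h)}}{h}\,|y|,\qquad\text{where}\quad F_M(w):=\int_w^1\frac{d\sigma}{\sqrt{q_M(\sigma)-\sigma}} .
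\]
By \eqref{dom}, the integrand is at most $(\sqrt\sigma-\sigma)^{-1/2}\in L^1((0,1))$. By dominated convergence, $F_M\to f_p/\sqrt p$ uniformly in $[0,1]$. Taking $y=1$, we get
\[
\frac{r\sqrt{2Q(h)}}{h}=F_M(0)\to\frac{f_p(0)}{\sqrt p},
\]
which is the first relation in \eqref{two}, since $Q(h)\sim Kh^{1-p}$. It follows that $f_p(w_M(y))\to f_p(0)|y|$ uniformly. As $f_p^{-1}$ is continuous in $[0,f_p(0)]$, we have $w_M\to W_p$ uniformly. Consequently $M=2hr\int_0^1w_M\sim2c_phr$. Finally, \eqref{EL} reads
\[
w_M''=\tfrac12F_M(0)^2\big(q_M'(w_M)-1\big).
\]
Since $W_p>0$ in $(-1,1)$, the right-hand side converges locally uniformly there. As $w_M'(0)=0$, this gives the convergence in $C^2_{loc}((-1,1))$.
\end{proof}

\subsection{The pancake case}

\begin{lemma}[pancakes]\label{lem:pan}
Assume \eqref{H} and $e_*<+\infty$. Then $r_M\sim M/(2e_*)$, and $v_M(y):=u_M(r_My)$ converges to $e_*$ locally uniformly in $(-1,1)$.
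\end{lemma}

\begin{proof}
Let $V(s):=Q(s)-R(e_*)s\ge0$. By Lemma \ref{lem:comp} with $t=e_*$,
\[
\int V(u)\le E[u]-R(e_*)M\le C\qquad\text{for } M\ge2e_* .
\]
Fix $t\in(0,e_*)$. In $(0,t]$ the function $V$ is positive and continuous, and it blows up at $0$, so its infimum there is positive. Hence $|\{0<u\le t\}|\le2L_t$, with $L_t$ independent of $M$. By Theorem \ref{thm:shape}, $u$ is even, non-increasing in $[0,r]$, and at most $e_*$. Therefore
\[
t<u(x)\le e_*\quad\text{for } |x|<r-L_t,\qquad\text{and}\qquad 2t(r-L_t)\le M\le2e_*r .
\]
In particular $r\to+\infty$. Since $t<e_*$ is arbitrary, both claims follow.
\end{proof}

\begin{lemma}[the pancake's derivatives]\label{lem:der}
Assume \eqref{H} and $e_*<+\infty$. Locally uniformly in $(-1,1)$:
\begin{itemize}
\item[$(i)$] $u_M'(r_My)\to0$ and $u_M''(r_My)\to0$;
\item[$(ii)$] $v_M'\to0$, if $R$ is non-increasing in a left neighbourhood of $e_*$;
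\item[$(iii)$] $v_M'\to0$ and $v_M''\to0$, if $Q$ is convex in a left neighbourhood of $e_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $R'(e_*)=0$, we have $Q'(e_*)=R(e_*)$. So $(i)$ follows from \eqref{EL}, \eqref{FI} and Lemma \ref{lem:pan}.

Fix $0<a<b<1$ and write $v=v_M$. In $[0,b]$, $v$ is non-increasing, and for large $M$ it takes values in the given neighbourhood (with $e_*$ included). Any non-negative, non-decreasing function $g$ on $[0,b]$ satisfies
\begin{equation}\label{mono}
(b-a)\max_{[0,a]}g\le\int_a^bg .
\end{equation}
For $(ii)$, use \eqref{FI} and apply \eqref{mono} to
\[
g=-(\sqrt v)'=r\sqrt{\tfrac12\big(R(v)-R(h)\big)} .
\]
The integral equals $\sqrt{v(a)}-\sqrt{v(b)}$, which tends to $0$. Thus $v'=-2g\sqrt v\to0$ uniformly in $[0,a]$.

In case $(iii)$, $V'=Q'-Q'(e_*)\le0$ to the left of $e_*$. Hence $R(s)=R(e_*)+V(s)/s$ is non-increasing there, and $(ii)$ applies. Now use \eqref{EL} and apply \eqref{mono} to
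\[
g=-v''=r^2\big(R(h)-Q'(v)\big),
\]
which is non-negative because $Q'(v)\le Q'(e_*)=R(e_*)\le R(h)$. The integral equals $v'(a)-v'(b)$, which tends to $0$ by $(ii)$.
\end{proof}

\subsection{Conclusion}

\begin{theorem}\label{thm:main}
Assume \eqref{H}, and let $u_M$ be any minimizer of $E$ in $\D_M$, centered at the origin. The following holds as $M\to+\infty$.
\begin{itemize}
\item (droplet) Let $e_*=+\infty$, and let $Q(s)\to-S\in(0,+\infty)$ and $sQ'(s)\to0$ as $s\to+\infty$. Then \eqref{drop} holds. The profile converges uniformly in $[-1,1]$ and in $C^2_{loc}((-1,1))$.
\item (transition profile) Let $e_*=+\infty$, and let \eqref{tail} hold with $p>1$. Then \eqref{trans} holds, with convergence in the same sense.
\item (pancake) Let $e_*<+\infty$. Then \eqref{pan} holds. The profile converges, and $u_M'(r_My)$ and $u_M''(r_My)$ tend to $0$, locally uniformly in $(-1,1)$. The profile converges in $C^1_{loc}((-1,1))$ if $R$ is non-increasing in a left neighbourhood of $e_*$, in particular under \eqref{extra}. It converges in $C^2_{loc}((-1,1))$ if $Q$ is convex in a left neighbourhood of $e_*$.
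\end{itemize}
\end{theorem}

\begin{proof}
The pancake case is Lemmas \ref{lem:pan} and \ref{lem:der}; note that $h_M=v_M(0)$. In the other two cases Lemma \ref{lem:drop} applies, and solving \eqref{two} for $h_M$ and $r_M$ gives \eqref{trans} for all $p\ge1$. The droplet is the case $p=1$, $K=|S|$. There $f_1(w)=2\sqrt{1-w}$, $W_1(y)=1-y^2$ and $c_1=2/3$, so that \eqref{trans} reduces to \eqref{drop}.
\end{proof}

\begin{remark}
For the transition profile, \cite[Theorem 5.12]{DG} assumes that $Q'<0$ in $(0,+\infty)$. Together with \eqref{tail}, this gives $R>0=R(+\infty)$, hence $e_*=+\infty$. That theorem is therefore contained in Theorem \ref{thm:main}.
\end{remark}

\section{Model cases}\label{s:model}

The model potentials of \cite{DG} are, for $s>0$,
\[
As^{1-m}-Bs^{1-n}-S\qquad\text{and}\qquad\frac{A|B|s}{|B|s^m+As^n}-S,
\]
with or without a gravitational term $\frac12Ds^2$. They are all real-analytic in $(0,+\infty)$.

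For an analytic potential with $e_*<+\infty$, the convexity hypothesis in Theorem \ref{thm:main} holds automatically. Indeed, $V>0$ in $(0,e_*)$ and $V(e_*)=V'(e_*)=0$, so the Taylor series of $V$ at $e_*$ starts with $c(e_*-s)^k$ for some $c>0$ and $k\ge2$. Hence $Q''=V''>0$ just below $e_*$. The hypothesis also holds if $Q$ is $C^2$ near $e_*$ and $Q''(e_*)>0$. In all these cases the pancake converges in $C^2_{loc}((-1,1))$, as stated in \cite{DG}.

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

The following example is not used in the proof of Theorem \ref{thm:main}. It shows that the convexity hypothesis there cannot be dropped.

\begin{proposition}
There is a potential $Q\in C^2((0,+\infty))$ satisfying \eqref{H} and \eqref{extra}, with $e_*=1$, and there is $b\in(0,1)$, such that for any choice of minimizers
\[
\max_{[0,b]}|v_M''|\to+\infty\qquad\text{as } M\to+\infty,\qquad\text{where } v_M(y)=u_M(r_My).
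\]
\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\chi(0)=1$. For $t\ge0$, let
\[
g(t):=t^7+\sum_{k\ge2}2^{-5k}\chi\big(8^k(t-2^{-k})\big),\qquad G(t):=\int_0^tg .
\]
The series converges in $C^1$, and $g(0)=g'(0)=0$. Its $k$-th term vanishes for $t\le2^{-k-1}$ and has integral $2^{-8k}\int\chi$. Therefore
\[
g(t)\ge t^7,\qquad G(t)\le Ct^8,\qquad g(2^{-k})\ge2^{-5k}.
\]
Choose $R\in C^2((0,+\infty))$ with $R'<0$ in $(0,1)$ and
\[
R(s)=s^{-2}\ \text{ for small } s,\qquad R(s)=G(1-s)\ \text{ in } [\tfrac12,1],\qquad R(s)=(s-1)^8\ \text{ for } s\ge1 .
\]
Then $Q(s):=sR(s)$ satisfies \eqref{H} and \eqref{extra}, with $m=2$ and $e_*=1$.

Let $\eps:=1-h\ge0$, which tends to $0$ by Lemma \ref{lem:pan}. We have $\eps>0$, because the integral in \eqref{quad} would diverge for $h=1$. So $R'(h)<0$ and $\ell=0$. Where $t:=1-u$ lies in $[\eps,\frac12]$, \eqref{FI} gives
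\[
\tfrac18(t^8-\eps^8)\le(u')^2=2u\big(G(t)-G(\eps)\big)\le Ct^8 .
\]
For large $M$, choose $k$ with $\eps<2^{-k}\le2\eps$, and let $\xi\in(0,r)$ be the point at which $u=s_k:=1-2^{-k}$. Then
\[
\xi\le\int_\eps^{2\eps}\frac{\sqrt8\,dt}{\sqrt{t^8-\eps^8}}\le C\eps^{-3},\qquad
r-\xi\ge c\int_{2\eps}^{4\eps}\frac{dt}{t^4}\ge c\,\eps^{-3}.
\]
Hence $r\ge c\,\eps^{-3}$, and $\xi/r\le b$ for some $b<1$ independent of $M$. By \eqref{EL},
\[
u''(\xi)=s_kR'(s_k)+R(s_k)-R(h)\le-\tfrac12\,2^{-5k}+C\,2^{-8k}\le-c\,\eps^5
\]
for large $M$. Therefore $|v_M''(\xi/r)|=r^2|u''(\xi)|\ge c/\eps\to+\infty$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BMQG}
F.~Brochard-Wyart, J.-M.~di Meglio, D.~Qu\'er\'e, and P.-G.~de Gennes.
Spreading of nonvolatile liquids in a continuum picture.
{\em Langmuir}, 7:335--338, 1991.

\bibitem{BGH}
G.~Buttazzo, M.~Giaquinta, and S.~Hildebrandt.
{\em One-dimensional Variational Problems. An Introduction}.
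Oxford University Press, 1998.

\bibitem{dG}
P.-G.~de Gennes.
Wetting: statics and dynamics.
{\em Rev. Modern Phys.}, 57:827--863, 1985.

\bibitem{DG}
R.~Durastanti and L.~Giacomelli.
Spreading equilibria under mildly singular potentials: pancakes versus droplets.
{\em J. Nonlinear Sci.}, 32, Paper No.~71, 2022. arXiv:2109.06683.

\bibitem{LL}
E.~H.~Lieb and M.~Loss.
{\em Analysis}. Second edition.
American Mathematical Society, 2001.

\bibitem{Mo}
L.~Modica.
The gradient theory of phase transitions and the minimal interface criterion.
{\em Arch. Rational Mech. Anal.}, 98:123--142, 1987.

\bibitem{MP}
A.~Monteil and P.~Pegon.
Mass concentration in rescaled first order integral functionals.
{\em J. \'Ec. polytech. Math.}, 11:431--472, 2024.

\bibitem{W}
B.~Wirth.
Phase field models for two-dimensional branched transportation problems.
arXiv:1805.05141, 2018.

\end{thebibliography}

\end{document}
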